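\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\X{{\mathcal X}}

\begin{document}

\title{A short construction of simple, torsion-free, amenable, weakly mixing groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grigorchuk, Kravchenko and Olshanskii
that countable groups embed in simple groups with the same amenability,
torsion-freeness and orderability properties.
One commutator identity in an explicit permutation group
yields both the simplicity and the weak mixing of the resulting groups.
\end{abstract}

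\section{Introduction}

For some countable groups, ergodicity of a probability measure preserving action
already forces weak mixing.
These are the groups without non-trivial finite-dimensional unitary representations
\cite{Sc84}.
They go back to von Neumann \cite{vN34},
and are known as minimally almost periodic groups or \emph{WM groups}.
Bergelson and Furstenberg \cite{BF09} connected the amenable ones with Ramsey theory.
Familiar amenable examples, such as the finitary alternating group, have torsion,
and Bergelson asked the following.

\begin{question}
\label{q1}
Can an infinite amenable WM group be torsion-free?
\end{question}

Grigorchuk, Kravchenko and Olshanskii \cite{GKO15} showed that it can,
and that it can even be simple and orderable.
Their main tool is an embedding theorem \cite[Theorem 3.4]{GKO15}:
a countable group having any combination of the properties
\begin{equation}
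\tag{$\mathcal C$}
\label{C}
\begin{aligned}
&\text{torsion-free, \ locally indicable,}\\
&\text{amenable, \ elementary amenable, \ subexponentially amenable,}\\
&\text{right orderable, \ orderable}
\end{aligned}
\end{equation}
lies in an infinite countable simple group having the same combination.
The purpose of this note is to prove that theorem, and its application to
Question \ref{q1}, by a shorter route.

The proof in \cite{GKO15} first embeds the given group in the commutator subgroup of a larger one.
It then builds a tower of wreath products of copies of the larger group,
constructs an endomorphism of the tower by induction, and forms an HNN extension.
A lemma on normal subgroups of wreath products shows that normal closures
contain a commutator subgroup, and iteration gives a simple group.
Orders have to be extended at each of these stages.
Weak mixing is deduced from amenability by means of the Tits alternative.

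Of these stages we keep the iteration.
The step to be iterated is a single group of triangular transformations of sequences.
In it, any element $b$ of the given group is \emph{one} commutator $[f,\hat a]$,
where $\hat a$ is conjugate to any prescribed element $a$ of infinite order,
and $f$ is the function equal to $b$ on $\{1,a,a^2,\dots\}$.
Commutator subgroups therefore play no part, and the order is given by one leading-term rule.
The identity also gives more than simplicity:
in the final group, every element is a conjugate of $a$ times a conjugate of $a^{-1}$.
Weak mixing follows at once from this and the compactness of $\mathrm U(d)$,
whether or not the group is amenable.

The ingredients have a long history.
Our permutation group is a version of P.~Hall's wreath power indexed by $\Z$,
extended by the shift \cite{Ha62}, in which some functions of infinite support are allowed.
For the use of wreath products in embeddings into simple groups, see \cite{Ha74}.
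Producing a commutator from a function that is constant on a half-line
is an idea of B.~H.~Neumann and H.~Neumann \cite{NN59}.
It appears in \cite[Lemma 3.6]{GKO15}, together with the observation
that functions with finitely many values preserve amenability.
Ordering functions with well-ordered support by their first non-trivial value goes back to Hahn;
for orders on wreath products see \cite{Ne49}.
The saving here comes from placing the half-line inside the wreath power,
along the powers of the very element whose normal closure is wanted.

Section \ref{sec:main} contains the proof.
In Section \ref{sec:remarks} we also recover the locally solvable example of \cite{GKO15}.
The independent construction in \cite[Section 4]{GKO15}, by groups $F'/N'$, is not treated here.

\section{Preliminaries}

Permutations act on the left, $[u,v]=uvu^{-1}v^{-1}$,
and $E'$ is the commutator subgroup of a group $E$.
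For $a\in E$, put
\[
P_E(a)=\{\,uau^{-1}\cdot va^{-1}v^{-1} \mid u,v\in E\,\}.
\]
This set lies in the normal closure of $a$.
It contains $[u,\hat a]$ for every $u\in E$ and every conjugate $\hat a$ of $a$.
Since conjugacy classes commute as subsets, $P_E(a)=P_E(a^{-1})$.

\begin{defn}
A group is \emph{WM} if all its homomorphisms to the unitary groups $\mathrm U(d)$, $d\ge1$,
are trivial.
\end{defn}

The following criterion is a standard use of a conjugation-invariant length.

\begin{prop}
\label{prop:WM}
Suppose that $E$ is generated by elements $b$ with the following property:
there is $z\in E$ such that $b\in P_E(z^k)$ for all $k\ge1$.
Then $E$ is WM.
\end{prop}

\begin{proof}
Given $\pi:E\to\mathrm U(d)$, let $\ell(g)=\|\pi(g)-I\|$, in the operator norm.
The function $\ell$ is subadditive and invariant under conjugation and inversion,
so $\ell(b)\le2\ell(z^k)$ for all $k\ge1$.
By compactness of $\mathrm U(d)$, the numbers
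$\ell(z^{j-i})=\|\pi(z^j)-\pi(z^i)\|$ with $i<j$ have infimum $0$.
Hence $\pi(b)=I$.
\end{proof}

Call a class of groups \emph{admissible} if it contains $\Z$
and is closed under isomorphisms, subgroups, extensions and directed unions.
Any intersection of admissible classes is admissible.

Each of the first five properties in (\ref{C}) defines an admissible class.
This is clear for torsion-free groups, and classical for the class $AG$ of amenable groups.
It holds by definition for the classes $EG$ and $SG$
of \emph{elementary amenable} and \emph{subexponentially amenable} groups.
These are generated, under subgroups, quotients, extensions and directed unions,
by the finite and abelian groups
and by the finitely generated groups of subexponential growth, respectively;
one has $EG\subset SG\subset AG$.
Finally, a group is \emph{locally indicable} if each of its non-trivial finitely generated
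subgroups maps onto $\Z$.
This passes to an extension because such a subgroup
either lies in the kernel or has non-trivial image in the quotient;
the other closure properties are immediate.

A \emph{positive cone} in $E$ is a subsemigroup that omits $1$
and contains exactly one of $g,g^{-1}$ for every $g\ne1$.
Positive cones correspond to left-invariant total orders, and equally to right-invariant ones,
so $E$ is \emph{right orderable} exactly when it has a left order.
The order is two-sided when the cone is invariant under conjugation,
and $E$ is \emph{orderable} when it has such an order.

\section{The construction of simple WM groups}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $\X$ be an admissible class.
Every countable group $G\in\X$ embeds in an infinite countable simple WM group $H\in\X$
such that $P_H(a)=H$ for all $a\in H$ of infinite order.
If a left order or a two-sided order is given on $G$,
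then $H$ can be chosen to carry an order of the same kind that extends it.
\end{thm}

Taking for $\X$ an intersection of the classes listed above,
or the class of all groups, we get the embedding theorem of \cite{GKO15}.
An infinite simple group is perfect, so this includes \cite[Theorem 3.1]{GKO15} as well.

\begin{cor}[{\cite[Theorem 3.4]{GKO15}}]
\label{cor:embed}
A countable group with any combination of the properties (\ref{C})
embeds in an infinite countable simple group with the same combination.
\end{cor}

\begin{cor}[{\cite[Corollary 3.5]{GKO15}}]
\label{cor:types}
Each of the classes $EG$, $SG\smallsetminus EG$ and $AG\smallsetminus SG$
contains an infinite countable simple orderable WM group.
\end{cor}

The theorem comes from iterating the next lemma.

\begin{lem}
\label{lem:key}
Let $\X$ be admissible, and let $G\in\X$ be a countable group
with an element $z$ of infinite order.
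There is a countable group $G^*\in\X$ containing $G$ such that:
\begin{enumerate}[label=(\alph*), noitemsep]
\item $G\subset P_{G^*}(a)$ for every $a\in G$ of infinite order;
\item $P_{G^*}(a)$ contains an element of infinite order for every $a\in G\smallsetminus\{1\}$;
\item if a left or two-sided order is given on $G$,
it extends to an order of the same kind on $G^*$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{First step: a group $\Gamma\in\X$.}
Let $X$ and $Y$ be the sets of sequences $(x_n)_{n\in\Z}$ and $(y_n)_{n\ge1}$ in $G$
with only finitely many entries different from $1$.
Let $M$ be the group of maps $Y\to G$ with finite image, under pointwise multiplication.
For $f\in M$ and $n\in\Z$, let $f_n$ be the permutation of $X$ that makes the substitution
\[
x_n\longmapsto f(x_{n+1},x_{n+2},\dots)\,x_n
\]
and leaves the other entries alone.
The map $f\mapsto f_n$ is an isomorphism of $M$ onto a group $M_n$.

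If $m<n$, then $g_n\in M_n$ neither reads nor changes the entries up to $x_m$,
and it acts on the tails $(x_{m+1},x_{m+2},\dots)$ by a permutation $\gamma$ of $Y$.
Therefore
\begin{equation}
\label{eq:conj}
g_nf_mg_n^{-1}=(f\circ\gamma^{-1})_m \qquad (m<n).
\end{equation}
Let $W$ be generated by all the $M_m$, and $W_n$ by those with $m\le n$.
By (\ref{eq:conj}), $W_n$ is normal in $W$.
As $W_{n-1}$ does not change $x_n$, we have $W_n=W_{n-1}\rtimes M_n$.
Conjugation by the shift of $X$ induces an automorphism $f_n\mapsto f_{n+1}$ of $W$,
so we can form
\[
\Gamma=W\rtimes\langle t\rangle,\qquad
\langle t\rangle\cong\Z,\qquad tf_nt^{-1}=f_{n+1}.
\]

Finitely many elements of $M$ are constant on the parts of a common finite partition of $Y$,
so the group they generate embeds in a finite power of $G$.
Hence $M\in\X$.
By (\ref{eq:conj}), each product $M_{-k}M_{-k+1}\cdots M_k$
is a group obtained from copies of $M$ by successive extensions.
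Their union is $W$. Thus $W\in\X$, and $\Gamma\in\X$.

\medskip
\emph{Second step: the commutator identity.}
View $G$ as the subset of $Y$ formed by the sequences $(y,1,1,\dots)$.
For $b\in G$ and $S\subset G$, let $\chi(b,S)\in M$ be equal to $b$ on $S$ and to $1$ elsewhere.
We embed $G$ in $\Gamma$ by identifying $b$ with $\chi(b,\{1\})_0$.

For $a\in G$, the conjugate $\hat a=tat^{-1}$ multiplies $x_1$ on the left by $a$
if $x_2=x_3=\dots=1$, and does nothing otherwise.
So (\ref{eq:conj}) gives $\hat a\,\chi(b,S)_0\,\hat a^{-1}=\chi(b,aS)_0$, and hence
\begin{equation}
\label{eq:comm}
[\chi(b,S)_0,\hat a]=\chi(b,S)_0\,\chi(b,aS)_0^{-1}.
\end{equation}
If $a$ has infinite order, then $S_a=\{1,a,a^2,\dots\}$ is the disjoint union of $\{1\}$ and $aS_a$,
and (\ref{eq:comm}) becomes
\[
[\chi(b,S_a)_0,\hat a]=b .
\]
If we only know that $a\ne1$, take $b=z$ and $S=\{1\}$ in (\ref{eq:comm}).
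Then $[z,\hat a]=f_0$ with $f(1,1,\dots)=z$, so $[z,\hat a]$ has infinite order.

Choose one element $a$ from each pair of mutually inverse elements of infinite order in $G$,
taking $a>1$ if an order is given.
Let $G^*\le\Gamma$ be generated by $G$, $t$,
and the elements $\chi(b,S_a)_0$ with $a$ so chosen and $b\in G$.
This is a countable group in $\X$, and the two commutators just computed prove (a) and (b).

\medskip
\emph{Third step: the order.}
Suppose that $G$ is left ordered.
Order $Y$ by comparing two sequences at the last position where they differ.
Each $\gamma$ in (\ref{eq:conj}) multiplies one entry on the left
by an element depending only on the later entries, and so preserves this order.
We may therefore replace $M$ by its subgroup of maps with well-ordered support,
and define $W_n$, $W$ and $\Gamma$ as before.
The new, smaller $\Gamma$ still contains $G^*$, because $S_a$ is well ordered when $a>1$.

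Call $f\in M\smallsetminus\{1\}$ positive if its value at the least point of its support is positive.
This defines a positive cone in $M$.
It is invariant under the maps $f\mapsto f\circ\gamma^{-1}$,
and also under conjugation in $M$ if the order of $G$ is two-sided.

Every $w\in W\smallsetminus\{1\}$ lies in $W_{n-1}f_n$
for a unique $n\in\Z$ and a unique $f\in M\smallsetminus\{1\}$;
call these the \emph{level} and the \emph{leading term} of $w$.
Declare $wt^k\in\Gamma\smallsetminus\{1\}$ positive if $k>0$,
or if $k=0$ and the leading term of $w$ is positive.
Inversion inverts the leading term.
In a product of two positive elements of $W$, the leading terms multiply if the levels agree,
and otherwise the one of higher level is kept.
So we have a positive cone in $\Gamma$, and it extends that of $G$.

Conjugation in $\Gamma$ does not change the exponent $k$.
If $w\in W$ has level $n$ and leading term $f$, then conjugating $w$
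\begin{itemize}[noitemsep]
\item by $t^{\pm1}$, or by $g_m$ with $m<n$, keeps the leading term $f$;
\item by $g_n$ changes it to $gfg^{-1}$;
\item by $g_m$ with $m>n$ changes it to some $f\circ\gamma^{-1}$.
\end{itemize}
Thus the order on $\Gamma$ is two-sided if that on $G$ is.
Restricting it to $G^*$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $G_0=G\times\Z$, ordered lexicographically if $G$ is ordered.
Let $G_{i+1}=G_i^*$ and $H=\bigcup_iG_i$.
Then $H$ is an infinite countable group in $\X$, and (c) supplies the required order.
Any two elements of $H$ lie in a common $G_i$,
so (a) gives $P_H(a)=H$ for every $a$ of infinite order.
By (b), every non-trivial normal subgroup of $H$ contains such an element,
and hence equals $H$.
Finally, Proposition \ref{prop:WM} applies with $z$ a generator of the factor $\Z$ of $G_0$,
and shows that $H$ is WM.
\end{proof}

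For Corollary \ref{cor:types} we need orderable groups of each amenability type to start from.
They come from the following known fact.
In \cite{GKO15} a form of it is quoted from \cite[p.~109]{KK74}; we include a proof.
We use Magnus's theorem (\cite{Ma39}, \cite[Proposition II.5.4]{Br82}):
\emph{if $K$ is a normal subgroup of a free group $F$ of finite rank $r$,
then $K/K'$, with the conjugation action, embeds in the free left module $\Z[F/K]^r$.}

\begin{lem}
\label{lem:seed}
Every finitely generated residually solvable group $Q$
is the quotient of a finitely generated orderable group by a metabelian normal subgroup.
\end{lem}

\begin{proof}
Write $Q=F/N$ with $F$ free of finite rank $r$.
Let $F=R_0\ge R_1\ge\cdots$ be the preimage of the derived series of $Q$,
so that $\bigcap_iR_i=N$, and put $K_i=R_i'\le R_{i+1}$.
Subgroups of $F$ are free, so $F/K_0$ and $K_i/K_{i+1}\le R_{i+1}/R_{i+1}'$ are free abelian.
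Hence each $F/K_i$ has a lexicographic left order.
The standard $\Z$-basis of $\Z[F/K_i]^r$ then has an $F$-invariant total order,
and the sign of the leading coefficient orders this module invariantly.
By Magnus's theorem, $K_i/K_i'$ has an $F$-invariant order.

Now consider the series $F\ge K_0\ge K_0'\ge K_1'\ge\cdots$, and let $D$ be its intersection.
Its factors are $F/F'$, $K_0/K_0'$, and the groups $K_i'/K_{i+1}'\le K_{i+1}/K_{i+1}'$.
All have $F$-invariant orders.
Giving an element the sign of its image in the first factor where that image is non-trivial
defines a two-sided order on $F/D$.
Since $N''\le D\le N$, the kernel of $F/D\to Q$ is metabelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
For $EG$, apply Theorem \ref{thm:main} to $G=\Z$ and $\X=EG$.

The first Grigorchuk group has intermediate growth \cite{Gr84},
and so lies in $SG\smallsetminus EG$ by \cite{Ch80}.
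The Basilica group is amenable \cite{BV05} and is not in $SG$ \cite{GZ02}.
Both are finitely generated and act faithfully on the binary rooted tree,
so both are residually solvable.
Since the three classes are closed under extensions and quotients,
Lemma \ref{lem:seed} gives countable orderable groups
in $SG\smallsetminus EG$ and in $AG\smallsetminus SG$.
Apply Theorem \ref{thm:main} to them, with $\X=SG$ and $\X=AG$ respectively.
The resulting group is not in the smaller class, because that class is closed under subgroups.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Parts (a) and (b) of Lemma \ref{lem:key} show that $H$ is uniformly simple:
for any $a\ne1$, every element of $H$ is a product of four conjugates of $a^{\pm1}$.
When $H$ is torsion-free, two suffice and part (b) is not needed.

If simplicity is not required, Proposition \ref{prop:WM} answers Question \ref{q1}
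with a classical group.
Let $U$ be McLain's group \cite{Mc54} of upper unitriangular rational matrices,
with rows and columns indexed by $\Q$ and finitely many non-zero entries off the diagonal.
The next statement contains \cite[Corollary 3.2]{GKO15}.

\begin{prop}
The infinite countable group $U$ is locally nilpotent, perfect, orderable and WM.
\end{prop}

\begin{proof}
Finitely many elements of $U$ lie in a unitriangular group of finite size, which is nilpotent.
The elementary matrices $e_{ij}(q)$, with $i<j$ and $q\in\Q$, generate $U$.
Choosing $i<m<j$, we have
\[
e_{ij}(q)=[e_{im}(q/k),\,e_{mj}(1)^k]\qquad\text{for all }k\ge1 .
\]
So $U$ is perfect, and it is WM by Proposition \ref{prop:WM}.

For $I+u\ne I$, take the non-zero entries $u_{ij}$ with $j-i$ least,
and among them the one with $i$ least. Give $I+u$ the sign of this entry.
Modulo entries with larger $j-i$, multiplication adds the matrices $u$,
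inversion negates them, and conjugation fixes them.
Hence the order is two-sided.
\end{proof}

\begin{thebibliography}{GKO15}

\bibitem[BV05]{BV05}
L.~Bartholdi and B.~Vir\'ag,
\emph{Amenability via random walks},
Duke Math. J. 130 (2005), 39--56.

\bibitem[BF09]{BF09}
V.~Bergelson and H.~Furstenberg,
\emph{WM groups and Ramsey theory},
Topology Appl. 156 (2009), 2572--2580.

\bibitem[Br82]{Br82}
K.~S.~Brown,
\emph{Cohomology of Groups},
Graduate Texts in Math. 87, Springer, 1982.

\bibitem[Ch80]{Ch80}
C.~Chou,
\emph{Elementary amenable groups},
Illinois J. Math. 24 (1980), 396--407.

\bibitem[Gr84]{Gr84}
R.~I.~Grigorchuk,
\emph{Degrees of growth of finitely generated groups and the theory of invariant means},
Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 939--985.

\bibitem[GKO15]{GKO15}
R.~Grigorchuk, R.~Kravchenko and A.~Olshanskii,
\emph{Constructions of torsion-free countable, amenable, weakly mixing groups},
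Enseign. Math. 61 (2015), 321--342.
Statements are numbered as in arXiv:1405.7605.

\bibitem[GZ02]{GZ02}
R.~I.~Grigorchuk and A.~\.Zuk,
\emph{On a torsion-free weakly branch group defined by a three state automaton},
Internat. J. Algebra Comput. 12 (2002), 223--246.

\bibitem[Ha62]{Ha62}
P.~Hall,
\emph{Wreath powers and characteristically simple groups},
Proc. Cambridge Philos. Soc. 58 (1962), 170--184.

\bibitem[Ha74]{Ha74}
P.~Hall,
\emph{On the embedding of a group in a join of given groups},
J. Austral. Math. Soc. 17 (1974), 434--495.

\bibitem[KK74]{KK74}
A.~I.~Kokorin and V.~M.~Kopytov,
\emph{Fully Ordered Groups},
Wiley, 1974.

\bibitem[Ma39]{Ma39}
W.~Magnus,
\emph{On a theorem of Marshall Hall},
Ann. of Math. 40 (1939), 764--768.

\bibitem[Mc54]{Mc54}
D.~H.~McLain,
\emph{A characteristically-simple group},
Proc. Cambridge Philos. Soc. 50 (1954), 641--642.

\bibitem[Ne49]{Ne49}
B.~H.~Neumann,
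\emph{On ordered groups},
Amer. J. Math. 71 (1949), 1--18.

\bibitem[NN59]{NN59}
B.~H.~Neumann and H.~Neumann,
\emph{Embedding theorems for groups},
J. London Math. Soc. 34 (1959), 465--479.

\bibitem[vN34]{vN34}
J.~von Neumann,
\emph{Almost periodic functions in a group. I},
Trans. Amer. Math. Soc. 36 (1934), 445--492.

\bibitem[Sc84]{Sc84}
K.~Schmidt,
\emph{Asymptotic properties of unitary representations and mixing},
Proc. London Math. Soc. (3) 48 (1984), 445--460.

\end{thebibliography}

\end{document}
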